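\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
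\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Morse and Maslov indices without unique continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maslov index, Morse index, spectral flow, Cauchy data, unique continuation, periodic Schr\"odinger operators}

\begin{abstract}
We remove the unique continuation hypothesis from the formulas relating the Morse index and the spectral flow to the Maslov index. For any rectifiable path of closed symmetric operators, with arbitrary domains and deficiency indices, we prove that the Cauchy data move continuously at almost every Fredholm level of the spectral parameter. The spectral flow then equals the Maslov index plus a finite signed count of the solutions with zero Cauchy data, and this count does not depend on the boundary conditions. The regularity assumption is optimal: for every modulus of continuity weaker than Lipschitz, the Cauchy data can be discontinuous at all levels in an interval. We apply the results to elliptic systems with measurable coefficients. We also prove a Morse--Smale theorem for quasi-periodic problems with no sign condition on the potential.
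\end{abstract}

\maketitle

\section{Introduction}

The index theorems of Morse and Smale \cite{Sm} find the number of negative eigenvalues of a Dirichlet problem $L$ from its restrictions $L_t$ to a growing family of subdomains:
\begin{equation}\label{MS}
\Mor(L)=\sum_{t<1}\dim\ker(L_t).
\end{equation}
For other boundary conditions and other deformations the conjugate points carry signs, and the sum becomes the Maslov index of a path of Lagrangian planes of Cauchy data \cite{DJ,CJLS}.

Building on \cite{BF}, Latushkin, Sukhtayev and Sukhtaiev gave this principle an abstract form. Let $A$ be a symmetric operator, $A_\cD$ a semibounded self-adjoint extension with domain $\cD$ and compact resolvent, and $V_t$ a $C^1$ path of bounded self-adjoint operators. Let $\gamma$ be the projection onto $\dom(A^*)/\dom(A)$. By \cite[Theorem 2.5]{LSS},
\begin{equation}\label{LSS}
\Mor(A_\cD+V_\tau)-\Mor(A_\cD+V_1)=\Mas\big(\gamma(\ker(A^*+V_t))|_{\tau\le t\le1},\gamma(\cD)\big),
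\end{equation}
provided that the unique continuation property
\begin{equation}\label{UCP}
\ker(A+V_t-\lambda)=\{0\}
\end{equation}
holds for all $t$ and all $\lambda\le0$. We call the elements of this kernel \emph{inner solutions}.

There are now much more general versions of \eqref{LSS}. Booss-Bavnbek and Zhu allow unbounded perturbations \cite{BZ05}, and varying maximal domains with weak symplectic structures \cite{BZ18}. Latushkin and Sukhtaiev \cite{LS} treat second order operators with Lipschitz coefficients. Hu, Portaluri and Wu \cite[Theorem A]{HPW} treat gap-continuous paths of symmetric operators with finite deficiency indices. These formulas all assume \eqref{UCP} at the level in question, or its weakening that the space of inner solutions has constant dimension (cf.\ \cite{BLZ}). For Sturm--Liouville operators, \cite{HPW} restores \eqref{UCP} by cutting the interval. The closest result without such a hypothesis that we know is due to Berkolaiko, Cox, Latushkin and Sukhtaiev \cite{BCLS}. For a \emph{fixed} operator with finite deficiency indices, they show that the Cauchy data depend smoothly on $\lambda$, and they compute the spectral shift between two extensions.

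The hypothesis is a real restriction. It fails for quantum graphs, and for elliptic operators with H\"older coefficients \cite{Fi}. Two things then go wrong: the Maslov index misses eigenvalues \cite{BCLS,HPW}, and the path of Cauchy data may be discontinuous, so that the index is not defined.

The objective of this paper is to find what replaces \eqref{LSS} when nothing is assumed about inner solutions. In the setting above our answer reads as follows. \emph{If $V_t$ is continuous and of bounded variation, then for almost every $\lambda<0$ the path $t\mapsto\gamma(\ker(A^*+V_t-\lambda))$ is continuous, and inner solutions occur for only finitely many $t$. Each such $t$ has a sign $\epsilon_t=\pm1$, and for almost every $\lambda<0$ close to zero}
\begin{equation}\label{new}
\begin{split}
\Mor(A_\cD+V_\tau)-\Mor(A_\cD+V_1)
={}&\Mas\big(\gamma(\ker(A^*+V_t-\lambda))|_{\tau\le t\le1},\gamma(\cD)\big)\\
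&+\sum_{\tau<t<1}\epsilon_t\dim\ker(A+V_t-\lambda).
\end{split}
\end{equation}
Neither the signs nor the exceptional null set depend on $\cD$, and the resolvent need not be compact. The general statement, Theorem \ref{main}, covers every path of closed symmetric operators that is rectifiable in the gap metric, and every continuous path of self-adjoint Fredholm extensions. The deficiency indices may be infinite. Unlike \cite{BZ18}, we use only strong symplectic structures.

Theorem \ref{sharp} shows that the result is optimal. The null set cannot be omitted, even for polynomial $V_t$. For any modulus of continuity weaker than Lipschitz, the conclusion can fail at every level in an interval. We also give what remains true beyond these limits. Theorem \ref{fixed} is an exact formula at any prescribed level where the Cauchy data are continuous, which they always are for monotone $V_t$. Corollary \ref{stair} is a formula for arbitrary continuous families.

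The proof has two ingredients. First, the Cauchy data stay continuous across an inner solution whenever the crossing form is non-degenerate on the inner solutions. Second, at almost every level all crossing forms are \emph{definite}, so they remain non-degenerate on every subspace. This refines the familiar use of Sard's theorem to obtain regular crossings \cite{RS}.

The main application in \cite{LSS} is an analogue of \eqref{MS} for $-\Delta+V$ with $\vec\theta$-periodic conditions on shrinking cells $tQ$. It requires $\partial_t(t^2V(tx))$ to have a sign; in dimension one, $V<0$ suffices. We show that $V<0$ does not suffice in any higher dimension (Proposition \ref{counter}). On the other hand, once the condition on $\partial(tQ)$ is suitably modified, an unsigned count holds for all bounded potentials, all $\vec\theta$ and all dimensions, again without unique continuation (Theorem \ref{periodic}).

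\smallskip
{\bf Notations.} Hilbert spaces are complex and separable; real spaces are covered by complexification. Scalar products are linear in the first argument, and $P_\cX$ is the orthogonal projection onto $\cX$. A linear relation in $\cH$ is a subspace of $\cH\oplus\cH$, and operators are identified with their graphs. Continuity and rectifiability of a path of subspaces refer to the gap metric $\|P_\cX-P_\cY\|$. The numbers of positive and negative squares of a form are $n_\pm$, and $\sign=n_+-n_-$.

\section{Abstract results}

\subsection{The Maslov index and the spectral flow}
We recall standard material from \cite{Fu,KL,BLP,BZ13}. Let $\fB$ be a Hilbert space with the symplectic form $\omega(\xi,\eta)=(J\xi,\eta)$, where $J^*=J^{-1}=-J$. The Lagrangian subspaces $\cX\subset\fB$ are the graphs of the unitary operators $U_\cX:\ker(J-i)\to\ker(J+i)$. One has $\cX^\perp=J\cX$ and $U_{J\cX}=-U_\cX$. Set $S(\cY,\cX)=-U_\cY^*U_\cX$. The pair $(\cY,\cX)$ is Fredholm if and only if $S+I$ is Fredholm, and $\dim\ker(S+I)=\dim(\cY\cap\cX)$.

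For a continuous path of Fredholm pairs on $[a,b]$, let $k(t,\eps)$ count the eigenvalues of $S(\cY_t,\cX_t)$ on the arc $\{e^{i(\pi+\vartheta)}:0\le\vartheta\le\eps\}$. Choose a fine partition $(t_j)$ and small $\eps_j>0$ such that $e^{i(\pi+\eps_j)}$ is not in the spectrum for $t\in[t_{j-1},t_j]$. Then
\begin{equation}\label{defMas}
\Mas(\cY,\cX)=\sum_j\big(k(t_j,\eps_j)-k(t_{j-1},\eps_j)\big).
\end{equation}
For a complexified real space this is the index used in \cite{LSS}. In general it is half the index in the underlying real space.

Suppose that $\cX$ is fixed and $\cY_t$ is $C^1$. The crossing form at $t_0$ is $\xi\mapsto\frac{d}{dt}\omega(\xi,\xi_t)|_{t_0}$ on $\cY_{t_0}\cap\cX$, where $\xi_t\in\cY_t$ is a $C^1$ curve through $\xi$. If all crossing forms are negative definite, then by \cite[Corollary 3.25]{Fu}
\begin{equation}\label{neg}
\Mas(\cY,\cX)=-\sum_{a\le t<b}\dim(\cY_t\cap\cX).
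\end{equation}

A self-adjoint relation is the orthogonal sum of a self-adjoint operator and a purely multivalued part. Eigenvalues and spectral projections refer to the operator part. The spectral flow $\SF(H_t)$ of a continuous path of self-adjoint Fredholm relations is defined as in \eqref{defMas}, with $k(t,\eps)$ counting the eigenvalues of $H_t$ in $[0,\eps]$. Both $\Mas$ and $\SF$ are additive under catenation and invariant under homotopies with fixed ends. They vanish if the dimension of the intersection, respectively of the kernel, is constant. If the $H_t$ are uniformly bounded below and have positive essential spectrum, then
\begin{equation}\label{sfmor}
\SF(H_t)=\Mor(H_a)-\Mor(H_b).
\end{equation}

\subsection{Boundary values and the main results}

\begin{hypothesis}\label{hyp}
Let $\cW,\cH$ be Hilbert spaces, let $\gamma\in\cB(\cW,\fB)$ be onto, and let $E_t,T_t\in\cB(\cW,\cH)$ be norm continuous in $t\in[a,b]$. Assume that $\Phi_t:=(E_t,T_t):\cW\to\cH\oplus\cH$ is bounded below, that the relation $A_t:=\Phi_t(\ker\gamma)$ has adjoint $A_t^*=\Phi_t(\cW)$, and that
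\begin{equation}\label{green}
(T_tx,E_ty)-(E_tx,T_ty)=\omega(\gamma x,\gamma y),\qquad x,y\in\cW.
\end{equation}
\end{hypothesis}

Then $A_t$ is closed and symmetric. By \eqref{green}, its self-adjoint extensions are the relations $H_t^\cX:=\Phi_t(\gamma^{-1}\cX)$ with $\cX$ Lagrangian, and $H_t^\cX$ is continuous in $(t,\cX)$. The hypothesis is preserved when $T_t$ is replaced by $T_t+W_tE_t$, where $W_t$ is a continuous path of bounded self-adjoint operators.

The setting of \cite{LSS} is obtained with $\cW=\dom(A^*)$, $E_t$ the embedding, $T_t=A^*+V_t$, and $\gamma$ the quotient map. In fact the hypothesis is no restriction at all. For finite deficiency indices, the next lemma corresponds to the boundary bundle of \cite{HPW}.

\begin{lemma}\label{triv}
Every continuous path $A_t$ of closed symmetric relations arises as in Hypothesis \ref{hyp}. Moreover, $\Phi_t$ can be chosen of bounded variation if $A_t$ is rectifiable. Continuous paths of self-adjoint extensions correspond to continuous paths of Lagrangian subspaces.
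\end{lemma}

\begin{proof}
Put $J(f,g)=(g,-f)$ on $\cH\oplus\cH$, so that $A_t^*=(JA_t)^\perp$. Let $P^1_t,P^2_t,P^3_t$ be the orthogonal projections onto $A_t$, $JA_t$ and $(A_t\oplus JA_t)^\perp$. For $t$ near $s$ the operator $X=\sum_jP^j_tP^j_s$ is close to $I$, commutes with $J$, and satisfies $XP^j_s=P^j_tX$. The unitary operator $X(X^*X)^{-1/2}$ has the same properties and is a Lipschitz function of $P_t^1$; cf.\ \cite[Section I.4.6]{Ka}.

Composing along a partition, we get a continuous unitary path $U_t$ that commutes with $J$ and satisfies $U_tP^j_a=P^j_tU_t$. It has bounded variation if $P_t^1$ does. Take $\cW=A_a^*$, $\fB=\ran P_a^3$, $\gamma=P_a^3|_\cW$ and $\Phi_t=U_t|_\cW$. An extension $H_t$ corresponds to the subspace with projection $U_t^{-1}(P_{H_t}-P_t^1)U_t$.
\end{proof}

Fix $K\in\cB(\cH)$ with $(Kf,f)>0$ for $f\ne0$. One has $K=I$ except in Section \ref{ell}. For $\lambda\in\R$ put $T_{t,\lambda}=T_t-\lambda KE_t$, and define the spaces of Cauchy data and of inner solutions by
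\[
\Upsilon_t(\lambda)=\gamma(\ker T_{t,\lambda}),\qquad \cN_t(\lambda)=\ker T_{t,\lambda}\cap\ker\gamma .
\]
The map $E_t$ identifies $\cN_t(\lambda)$ with $\ker(A_t-\lambda K)$.

\begin{definition}
{\it (i)} A level $\lambda$ is \emph{admissible} if, for every $t$, the restriction of $T_{t,\lambda}$ to $\ker\gamma$ has closed range and finite dimensional kernel.

{\it (ii)} A \emph{Fredholm boundary condition} at the level $\lambda$ is a continuous Lagrangian path $\cX=(\cX_t)$ such that every $H_t^{\cX_t}-\lambda K$ is Fredholm.

{\it (iii)} A point $t$ is an \emph{inner crossing} if $\cN_t(\lambda)\ne\{0\}$. It is \emph{regular} if $s\mapsto T_{s,\lambda}x$ is differentiable at $t$ for each $x\in\cN_t(\lambda)$, and the form
\[
\fq_t(x,y)=(\partial_tT_{t,\lambda}x,E_ty),\qquad x,y\in\cN_t(\lambda),
\]
is non-degenerate.
\end{definition}

The form $\fq_t$ is Hermitian by \eqref{green}. For $A_t=A+V_t$ it is $(\dot V_tx,y)$. The admissible levels form an open set, which contains every level that has a Fredholm boundary condition. Our principal result is the following.

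\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}, and let $t\mapsto\Phi_t$ have bounded variation. Then almost every admissible $\lambda$ has the following properties.

(i) The path $t\mapsto\Upsilon_t(\lambda)$ is a continuous path of Lagrangian subspaces.

(ii) There are finitely many inner crossings, and they lie in $(a,b)$.

(iii) There are signs $\epsilon_t=\pm1$ such that, for every Fredholm boundary condition $\cX$,
\begin{equation}\label{mainf}
\SF\big(H_t^{\cX_t}-\lambda K\big)=\Mas\big(\Upsilon(\lambda),\cX\big)+\sum_{a<t<b}\epsilon_t\dim\cN_t(\lambda).
\end{equation}
The same formula holds on subintervals whose ends are not inner crossings. If $\Phi_t$ is Lipschitz, then each $\fq_t$ is definite and $\epsilon_t$ is its sign.
\end{theorem}

In particular, for almost every $\lambda$, unique continuation is necessary as well as sufficient for the uncorrected formula to hold on all subintervals. At a prescribed level we prove the following.

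\begin{theorem}\label{fixed}
Assume Hypothesis \ref{hyp}, let $\lambda$ be admissible, and write $d(t)=\dim\cN_t(\lambda)$.

(i) If $t\mapsto\Upsilon_t(\lambda)$ is continuous, then there is an integer $\In$ such that, for every Fredholm boundary condition $\cX$,
\begin{equation}\label{fixedf}
\SF\big(H_t^{\cX_t}-\lambda K\big)=\Mas\big(\Upsilon(\lambda),\cX\big)+\In .
\end{equation}

(ii) If $d$ is constant, then the path is continuous and $\In=0$.

(iii) If all inner crossings are regular, then there are finitely many of them, the path is continuous, and
\[
\In=-n_-(\fq_a)+\sum_{a<t<b}\sign\fq_t+n_+(\fq_b).
\]

(iv) Suppose that $E_t=E$ and $T_t=T+V_tE$, where $V_t$ is a continuous monotone path of bounded self-adjoint operators. Then the path is continuous and $d$ is a step function. For non-decreasing and non-increasing $V_t$, respectively,
\[
\In=\sum_{a<t\le b}\big(d(t)-d(t-)\big),\qquad \In=-\sum_{a\le t<b}\big(d(t)-d(t+)\big).
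\]
\end{theorem}

Part {\it (ii)} is the case treated, in various settings, in the works cited in the Introduction.

\subsection{Proofs of the main results}
We begin with four lemmas. Until the proof of Theorem \ref{main} we absorb $\lambda KE_t$ into $T_t$. Thus we may assume that the admissible level is $0$ and that $K=I$, and we write $\Upsilon_t=\Upsilon_t(0)$, $\cN_t=\cN_t(0)$.

\begin{lemma}\label{basic}
Fix $t=t_0$ and omit this index.

(i) $\ran T=(E\cN)^\perp$, and $\Upsilon$ is Lagrangian.

(ii) There is a constant $C$ such that, for $x\in\cW$,
\begin{equation}\label{est}
\dist(\gamma x,\Upsilon)\le C\|Tx\|,\qquad \dist(x,\cN)\le C(\|Tx\|+\|\gamma x\|).
\end{equation}

(iii) For Lagrangian $\cX$ one has $\dim\ker H^\cX=\dim(\Upsilon\cap\cX)+\dim\cN$. The relation $H^\cX$ is Fredholm if and only if $(\Upsilon,\cX)$ is a Fredholm pair.

(iv) If $\cN=\{0\}$, then for $(t,\lambda)$ near $(t_0,0)$ one has $\cN_t(\lambda)=\{0\}$, and $\Upsilon_t(\lambda)$ is jointly continuous and $C^1$ in $\lambda$.
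\end{lemma}

\begin{proof}
{\it (i)} The range of $A$ is closed. By the closed range theorem for relations \cite[Section 1.3]{BHS}, so is $\ran A^*=\ran T$. Hence $\ran T=(\ker A)^\perp=(E\cN)^\perp$ and $\ran A=(E\ker T)^\perp$.

By \eqref{green}, $\Upsilon$ is isotropic. If $\gamma y$ is $\omega$-orthogonal to $\Upsilon$, then $Ty\perp E\ker T$. So $Ty=Ty_0$ for some $y_0\in\ker\gamma$, and $\gamma y=\gamma(y-y_0)\in\Upsilon$.

{\it (ii)} The first bound holds because $\ran T$ is closed. The second holds on $\ker\gamma$ by admissibility. It extends to $\cW$ because $\gamma$ has a bounded right inverse.

{\it (iii)} The map $\gamma$ sends $\ker T\cap\gamma^{-1}\cX$ onto $\Upsilon\cap\cX$ with kernel $\cN$. Also $T^{-1}(\ran H^\cX)=\gamma^{-1}(\Upsilon+\cX)$. Since $\gamma$ is onto and $\ran T$ is closed and of finite codimension, $\ran H^\cX$ is closed and of finite codimension exactly when $\Upsilon+\cX$ is.

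{\it (iv)} By {\it (i)}, $T$ has a bounded right inverse $R$. We have $T_{t,\lambda}=TY$, where $Y=I+R(T_{t,\lambda}-T)$ is invertible near $(t_0,0)$. Thus $\ker T_{t,\lambda}=Y^{-1}\ker T$. The operator $\gamma Y^{-1}|_{\ker T}$ is bounded below by \eqref{est}, is jointly continuous and analytic in $\lambda$, and has range $\Upsilon_t(\lambda)$.
\end{proof}

For Lagrangian subspaces $JP_\cX J^{-1}=I-P_\cX$. Hence the two one-sided gaps $\|(I-P_\cX)P_\cY\|$ and $\|(I-P_\cY)P_\cX\|$ coincide, and both equal $\|P_\cX-P_\cY\|$. By \eqref{est}, the path $\Upsilon_t$ is therefore continuous at $t_0$ provided that, as $t\to t_0$,
\begin{equation}\label{crit}
\text{each $\xi\in\Upsilon_t$ equals $\gamma x$ for some $x$ with }\|T_{t_0}x\|\le o(1)\|\xi\|,
\end{equation}
uniformly in $\xi$.

The next lemma is first order perturbation theory, under the weak differentiability that we shall have.

\begin{lemma}\label{first}
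Let $H^\cX_{t_0}$ be Fredholm and put $Z=\ker T_{t_0}\cap\gamma^{-1}\cX$. Suppose that $t\mapsto T_tx$ is differentiable at $t_0$ for $x\in Z$. Let $\kappa_j$ be the eigenvalues of the form $(\dot T_{t_0}x,E_{t_0}y)$ on $Z$ relative to the scalar product $(E_{t_0}x,E_{t_0}y)$. Then the eigenvalues of $H_t^\cX$ that tend to zero as $t\to t_0$ are $(t-t_0)(\kappa_j+o(1))$.
\end{lemma}

\begin{proof}
Let $\Pi_t$ be the spectral projection for these eigenvalues. It is norm continuous, and $\ran\Pi_{t_0}=E_{t_0}Z$. So $x\mapsto\Pi_tE_tx$ is an isomorphism of $Z$ onto $\ran\Pi_t$ for $t$ near $t_0$. Since $(E_tx,T_tx)\in H^\cX_t$ and $T_{t_0}x=0$,
\[
(H_t^\cX\Pi_tE_tx,\Pi_tE_ty)=(\Pi_tT_tx,E_ty)=(t-t_0)\big((\dot T_{t_0}x,E_{t_0}y)+o(1)\big).
\]
Also $(\Pi_tE_tx,\Pi_tE_ty)\to(E_{t_0}x,E_{t_0}y)$.
\end{proof}

In particular, let $W$ be bounded and self-adjoint. Then the one-sided derivatives in $r$ of the ordered discrete eigenvalues of $H_t^\cX+rW$ have the form $(Wf,f)$, where $f$ is a normalized eigenvector.

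The third lemma is the rectangle argument of \cite{BF,LSS}, carried out locally.

\begin{lemma}\label{ucp}
If $\cN_t=\{0\}$ for all $t$, then $\SF(H_t^{\cX_t})=\Mas(\Upsilon,\cX)$ for every Fredholm boundary condition $\cX$.
\end{lemma}

\begin{proof}
By additivity we may work on a short interval $[t_1,t_2]$. We may then assume that, for some $\eps>0$, the number $\eps$ is not in the spectrum of any $H_t^{\cX_t}$, and that on $[t_1,t_2]\times[0,\eps]$ the relations $H_t^{\cX_t}-\lambda$ are Fredholm and $\cN_t(\lambda)=\{0\}$. By Lemma \ref{basic}, $(\Upsilon_t(\lambda),\cX_t)$ is a continuous family of Fredholm pairs on this rectangle. The side $\lambda=\eps$ has no crossings.

Fix $t$, and let $x_\lambda\in\ker T_{t,\lambda}$ be a $C^1$ curve. By \eqref{green},
\[
\omega(\gamma x_{\lambda_0},\gamma x_\lambda)=(\lambda_0-\lambda)(E_tx_{\lambda_0},E_tx_\lambda),
\]
so the crossing forms in $\lambda$ are negative definite. By \eqref{neg}, the side $t=t_j$, traversed with increasing $\lambda$, has index $-k(t_j,\eps)$. Here $k$ counts the eigenvalues of $H_{t_j}^{\cX_{t_j}}$ in $[0,\eps]$. By homotopy invariance, the side $\lambda=0$ has index $k(t_2,\eps)-k(t_1,\eps)$, which is the spectral flow.
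\end{proof}

When only the boundary condition moves, inner solutions do no harm.

\begin{lemma}\label{vert}
Fix $t$, and let $\cX_s$ be a continuous Lagrangian path with all pairs $(\Upsilon_t,\cX_s)$ Fredholm. Then the spectral flow of $s\mapsto H_t^{\cX_s}$ equals the Maslov index of $s\mapsto(\Upsilon_t,\cX_s)$.
\end{lemma}

\begin{proof}
Omit $t$, and let $\Pi$ be the orthogonal projection onto $E\cN$. Since $\ran T\perp E\cN$, the kernel of $T+\Pi E$ is $\{x\in\ker T:\Pi Ex=0\}$. This is a complement of $\cN$ in $\ker T$. Thus $T+\Pi E$ has the same Cauchy data as $T$ and no inner solutions.

The space $E\cN$ lies in every $\ker H^{\cX_s}$. So adding $\Pi$ only moves $\dim\cN$ constant eigenvalues from $0$ to $1$, and this does not change the spectral flow. Now apply Lemma \ref{ucp} to the constant family $T+\Pi E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
{\it (i)} The path $J\Upsilon_t$ is continuous and transversal to $\Upsilon_t$. So it is a Fredholm boundary condition, and we define
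\[
\In:=\SF\big(H_t^{J\Upsilon_t}\big).
\]
All three terms in \eqref{fixedf} are additive, so it suffices to prove the formula on subintervals of a neighborhood of a given $t_0$.

Let $S_t=S(\Upsilon_t,\cX_t)$. Choose $\eps\in(0,\pi)$ such that the arc $\{e^{i(\pi+\vartheta)}:|\vartheta|\le\eps\}$ contains no spectrum of $S_{t_0}$ other than $-1$. For $t$ near $t_0$ we can then write $S_t=e^{i\Theta_t}$, where $\Theta_t$ is self-adjoint and norm continuous, its spectrum lies in $(-\pi+\eps,\pi+\eps)$, and its essential spectrum lies in $(-\pi,\pi)$.

For $0\le s\le1$ let $\cX_{t,s}$ be the graph of $-U_{\Upsilon_t}e^{is\Theta_t}$. Then $\cX_{t,0}=J\Upsilon_t$ and $\cX_{t,1}=\cX_t$. Each pair $(\Upsilon_t,\cX_{t,s})$ is Fredholm, because $e^{is\Theta_t}+I$ is.

Consider $\SF-\Mas$ along the boundary of $[t_1,t_2]\times[0,1]$. The total is zero by homotopy invariance. The sides $t=t_1$ and $t=t_2$ contribute zero by Lemma \ref{vert}. Hence the sides $s=0$ and $s=1$ give equal values. On $s=0$ the Maslov index vanishes, and \eqref{fixedf} follows.

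We record a consequence. For $t$ near $t_0$, the constant subspace $\widehat\cX=J\Upsilon_{t_0}$ is transversal to $\Upsilon_t$. So on short intervals near $t_0$,
\begin{equation}\label{local}
\In=\SF\big(H_t^{\widehat\cX}\big),\qquad \ker H_t^{\widehat\cX}=E_t\cN_t.
\end{equation}

{\it (ii)} By \eqref{est}, for $t$ near $t_0$ the operators $(T_t,\gamma)$ are uniformly bounded below on $\cN_{t_0}^\perp$. So $\cN_t\cap\cN_{t_0}^\perp=\{0\}$, and equality of dimensions gives $\cW=\cN_t\dotplus\cN_{t_0}^\perp$. Each $\xi\in\Upsilon_t$ thus equals $\gamma x$ with $x\in\ker T_t\cap\cN_{t_0}^\perp$ and $\|x\|\le C\|\xi\|$. As $T_{t_0}x=(T_{t_0}-T_t)x$, condition \eqref{crit} holds. Then $\In=0$ by \eqref{local}.

{\it (iii)} Let $t_0$ be an inner crossing. We claim that, for $t\ne t_0$ near $t_0$,
\begin{equation}\label{claim}
\|x\|\le C\|\gamma x\|,\qquad x\in\ker T_t.
\end{equation}
Otherwise there are $t_k\to t_0$, $t_k\ne t_0$, and unit vectors $x_k\in\ker T_{t_k}$ with $\gamma x_k\to0$. Then $T_{t_0}x_k\to0$. By \eqref{est}, a subsequence converges to a unit vector $x\in\cN_{t_0}$.

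For $y\in\cN_{t_0}$ we have $\gamma y=0$, so \eqref{green} gives $(T_{t_k}y,E_{t_k}x_k)=0$. Divide by $t_k-t_0$ and pass to the limit. We obtain $\fq_{t_0}(y,x)=0$ for all $y\in\cN_{t_0}$, which contradicts regularity.

Estimate \eqref{claim} implies \eqref{crit} and shows that $t_0$ is an isolated inner crossing. By Lemma \ref{basic}\,{\it (iv)}, the set of inner crossings is closed, hence finite, and the path is continuous off this set. Intervals without inner crossings contribute nothing to $\In$. By \eqref{local} and Lemma \ref{first}, a short interval ending at $t_0$ contributes $n_+(\fq_{t_0})$, and one starting at $t_0$ contributes $-n_-(\fq_{t_0})$.

{\it (iv)} Let $x\in\ker T_t$ and $W=V_t-V_{t_0}$. Then $W$ is semidefinite and $T_{t_0}x=-WEx$. By \eqref{est} we can write $x=y+w$, where $y\in\cN_{t_0}$ and $\|w\|\le C(\|T_{t_0}x\|+\|\gamma x\|)$.

Lemma \ref{basic}\,{\it (i)} gives $(WEx,Ey)=0$, so $(WEx,Ex)=(WEx,Ew)$. The Cauchy--Schwarz inequality then yields $\||W|^{1/2}Ex\|\le\||W|^{1/2}Ew\|$. Hence
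\[
\|T_{t_0}x\|=\|WEx\|\le\|W\|\,\|Ew\|\le C'\|W\|\big(\|T_{t_0}x\|+\|\gamma x\|\big).
\]
Since $\|W\|\to0$ as $t\to t_0$, this gives \eqref{crit}.

Let $V_t$ be non-decreasing. Then so are the $d(t_0)$ small eigenvalues of $H_t^{\widehat\cX}$. To see this, apply the observation after Lemma \ref{first} to the segment joining $V_s$ to $V_t$. By \eqref{local}, exactly $d(t)$ of these eigenvalues vanish at $t$. So $d$ is constant on a short open interval on each side of $t_0$. A short interval ending at $t_0$ contributes $d(t_0)-d(t_0-)$ to $\In$, and one starting at $t_0$ contributes $0$. In the non-increasing case the two contributions are $0$ and $-(d(t_0)-d(t_0+))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertions {\it (i)}, {\it (ii)} and formula \eqref{mainf} are invariant under reparametrization. Taking $t+\operatorname{Var}_{[a,t]}\Phi$ as the new parameter if necessary, we may assume that $\Phi_t$ is Lipschitz. By Theorem \ref{fixed}\,{\it (i), (iii)}, it suffices to prove the following: for almost every admissible $\lambda$, every inner crossing lies in $(a,b)$ and is regular with definite $\fq_t$.

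By Lindel\"of's theorem it is enough to prove this for $(t,\lambda)$ in some rectangle $I_1\times I_2$ around a given point $(t_0,\lambda_0)$, with $\lambda_0$ admissible. Put
\[
\widehat\cX=J\Upsilon_{t_0}(\lambda_0),\qquad H(t,\lambda)=H_t^{\widehat\cX}-\lambda K.
\]
The relation $H(t_0,\lambda_0)$ is Fredholm. Let $d$ be the dimension of its kernel. Near $(t_0,\lambda_0)$, let $\mu_1\le\dots\le\mu_d$ be the eigenvalues of $H(t,\lambda)$ close to zero. Since $E_t\cN_t(\lambda)\subset\ker H(t,\lambda)$, some $\mu_j$ vanishes at every inner crossing.

{\it Step 1. The zero set of each $\mu_j$ is a Lipschitz graph.} Choose $\eps>0$ such that $H(t_0,\lambda_0)$ has no spectrum in $(0,\eps]$. Near $(t_0,\lambda_0)$, the bounded self-adjoint operator
\[
(H(t,\lambda)-\eps)^{-1}=E_t\big[(T_{t,\lambda}-\eps E_t)|_{\gamma^{-1}\widehat\cX}\big]^{-1}
\]
is Lipschitz in $(t,\lambda)$. The numbers $(\mu_j-\eps)^{-1}$ are its $d$ lowest eigenvalues. By the min-max principle, the $\mu_j$ are Lipschitz.

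The corresponding normalized eigenvectors $f$ are close to the finite dimensional space $\ker H(t_0,\lambda_0)$. So $(Kf,f)\ge c>0$ in a small rectangle. The observation after Lemma \ref{first} gives
\[
\mu_j(t,\lambda)-\mu_j(t,\lambda')\ge c(\lambda'-\lambda),\qquad\lambda<\lambda'.
\]
After shrinking $I_1$, each $\mu_j(t,\cdot)$ therefore has exactly one zero $\lambda_j(t)\in I_2$, and $\lambda_j$ is Lipschitz.

{\it Step 2. The exceptional set.} Let $G$ be the set of interior points $t$ of $I_1$ at which the following hold:
\begin{enumerate}
\item[(a)] $s\mapsto\Phi_sx$ is differentiable for every $x\in\cW$;
\item[(b)] all $\lambda_j$ are differentiable;
\item[(c)] $\lambda_i(t)=\lambda_j(t)$ implies $\lambda_i'(t)=\lambda_j'(t)$.
\end{enumerate}
The set $I_1\setminus G$ is null. Indeed, Lipschitz functions with values in a Hilbert space are differentiable almost everywhere. This gives (b), and it gives (a) for $x$ in a countable dense set, hence for all $x$ by the uniform Lipschitz bound. A point where $\lambda_i=\lambda_j$ but $\lambda_i'\ne\lambda_j'$ is an isolated zero of $\lambda_i-\lambda_j$, so there are only countably many such points.

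A Lipschitz function satisfies $|\lambda_j(M)|\le\int_M|\lambda_j'|\,dt$ for measurable $M$. Hence the set
\[
\Sigma=\bigcup_{j}\lambda_j\big((I_1\setminus G)\cup\{t\in G:\lambda_j'(t)=0\}\big)
\]
is null.

{\it Step 3. Definiteness.} Let $\lambda\in I_2\setminus\Sigma$, and let $t\in I_1$ be an inner crossing at this level. Then $t\in G$. All curves $\lambda_j$ through $(t,\lambda)$ have the same slope $\kappa$, and $\kappa\ne0$. Along their common tangent $\ell(s)=\lambda+\kappa(s-t)$ we have, for these $j$,
\[
|\mu_j(s,\ell(s))|\le C|\ell(s)-\lambda_j(s)|=o(|s-t|).
\]
These $\mu_j$ are all the eigenvalues that vanish at $s=t$. Apply Lemma \ref{first} to the path $s\mapsto T_{s,\ell(s)}$. All the numbers $\kappa_j$ of that lemma are zero, so its form vanishes on $\ker T_{t,\lambda}\cap\gamma^{-1}\widehat\cX$, which contains $\cN_t(\lambda)$. That is,
\[
\fq_t(x,y)=\kappa\,(KE_tx,E_ty),\qquad x,y\in\cN_t(\lambda).
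\]
This form is definite, and the proof is complete.
\end{proof}

\subsection{Optimality, and merely continuous families}

\begin{theorem}\label{sharp}
There is a closed, densely defined symmetric operator $A$, having a non-negative self-adjoint extension with compact resolvent, for which the following hold with $A_t=A+V_t$ and $K=I$.

(i) There is a polynomial path $V_t$ of bounded self-adjoint operators such that $t\mapsto\Upsilon_t(0)$ is discontinuous.

(ii) Let $\varpi$ be a concave modulus of continuity with $\varpi(h)/h\to\infty$ as $h\to0$. There is a path of bounded self-adjoint operators with $\|V_t-V_s\|\le C\varpi(|t-s|)$ such that $t\mapsto\Upsilon_t(\lambda)$ is discontinuous for every $\lambda\in[-\frac12,\frac12]$.
\end{theorem}

\begin{proof}
In $L^2(0,1)\oplus\C$ let $A=A_0\oplus0$, where $A_0u=-u''$ on
\[
\{u\in H^2(0,1):u(0)=u(1)=u'(1)=0\}.
\]
The boundary values of $(u,z)\in\dom(A^*)$ are $(u(1),u'(1))\in\C^2$. The plane $\cX_D=\{0\}\times\C$ gives the required extension. Let $\phi(x)=\sqrt2\sin\pi x$. Given real functions $\beta(t)$ and $\mu(t)\in[-1,1]$, put
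\[
V_t(u,z)=\big(\beta z\phi,\ \beta(u,\phi)+\alpha z\big),\qquad\alpha=\mu+\frac{\beta^2}{\pi^2-\mu}.
\]
The vector $(\beta\phi,\mu-\pi^2)$ lies in $\ker(A^*+V_t-\mu)$ and has boundary values $(0,\beta\phi'(1))$. Therefore
\begin{equation}\label{dich}
\Upsilon_t(\mu(t))=\cX_D\ \text{ if }\beta(t)\ne0,\qquad
\Upsilon_t(\lambda)\ne\cX_D\ \text{ if }\beta(t)=0,\ \lambda<\pi^2.
\end{equation}
The second assertion holds because the system decouples when $\beta=0$, and $\pi^2$ is the first Dirichlet eigenvalue. Taking $\mu=0$ and $\beta(t)=t$ proves {\it (i)}.

For {\it (ii)}, choose integers $1\le j_1<j_2<\cdots$ such that $\varpi(2^{-j_k-k})\ge2^{-j_k}$. To each odd multiple $p\in(0,1)$ of $2^{-j_k}$ assign $h_p=2^{-j_k}$ and $\ell_p=2^{-j_k-k}$. Then $\sum_p\ell_p<\infty$. Put
\[
g(s)=s+\sum_{p<s}\ell_p\quad(0\le s\le1),\qquad G_p=\big(g(p),g(p)+\ell_p\big).
\]
The $G_p$ are disjoint open subintervals of $[0,g(1)]$. The function $\mu_0(t)=\sup\{s:g(s)\le t\}$ is $1$-Lipschitz and equals $p$ on $G_p$. Let $w_p(t)=h_p\sin\big(2\pi(t-g(p))/\ell_p\big)$ on $G_p$, and $w_p=0$ elsewhere. Define
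\[
\mu=\mu_0-\tfrac12+\sum_pw_p,\qquad\beta(t)=\dist\Big(t,\ [0,g(1)]\setminus\bigcup_pG_p\Big).
\]
Since $h_p\le\varpi(\ell_p)$ and $\varpi$ is concave,
\[
|w_p(t)-w_p(s)|\le2\pi h_p\min\{1,|t-s|/\ell_p\}\le2\pi\varpi(|t-s|).
\]
At most two of the $w_p$ contribute to $\mu(t)-\mu(s)$. So $V_t$ has the required modulus of continuity.

We have $\mu(G_p)=[p-\frac12-h_p,\,p-\frac12+h_p]$, and for each $k$ these intervals cover $[-\frac12,\frac12]$. Given $\lambda\in[-\frac12,\frac12]$, we can thus find points $t_k$, lying in distinct intervals $G_p$, with $\mu(t_k)=\lambda$. An accumulation point $t_*$ of this sequence lies in no $G_p$, so $\beta(t_*)=0$. By \eqref{dich}, $\Upsilon_{t_k}(\lambda)=\cX_D\ne\Upsilon_{t_*}(\lambda)$.
\end{proof}

For a merely continuous family, then, no single level need work. A formula still holds if the level may change finitely many times. For small $\lambda\le0$ put $\nu_t(\lambda)=\sum_{\lambda\le\mu<0}\dim\cN_t(\mu)$.

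\begin{corollary}\label{stair}
Assume Hypothesis \ref{hyp}, and let $\cX$ be a Fredholm boundary condition at the level $0$. For every small $\delta>0$ there are points $a=t_0<\dots<t_r=b$ and levels $\lambda_1,\dots,\lambda_r\in(-\delta,0)$ such that $\cN_t(\lambda_j)=\{0\}$ on $[t_{j-1},t_j]$.

Put $\lambda_0=\lambda_{r+1}=0$. Let $\Gamma$ be the staircase from $(a,0)$ to $(b,0)$ formed by the segments $[t_{j-1},t_j]\times\{\lambda_j\}$ and the vertical segments from $(t_j,\lambda_j)$ to $(t_j,\lambda_{j+1})$, $0\le j\le r$. Then $\Upsilon$ is continuous along $\Gamma$, and
\[
\SF\big(H_t^{\cX_t}\big)=\Mas(\Upsilon|_\Gamma,\cX)+\sum_{j=0}^r\big(\nu_{t_j}(\lambda_{j+1})-\nu_{t_j}(\lambda_j)\big).
\]
\end{corollary}

\begin{proof}
Take $\delta$ so small that all $H_t^{\cX_t}-\lambda K$ with $|\lambda|\le\delta$ are Fredholm. On a vertical segment parametrized by $\lambda$, the inner crossing forms are $-(KE_tx,E_ty)$, which are negative definite. By Theorem \ref{fixed}\,{\it (iii)} the inner crossings on it are finite in number. Lemma \ref{basic}\,{\it (iv)} and compactness now give the points $t_j$ and levels $\lambda_j$.

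By homotopy invariance, $\SF(H_t^{\cX_t})$ equals the spectral flow along $\Gamma$. Apply Theorem \ref{fixed}\,{\it (ii)} to the horizontal segments and Theorem \ref{fixed}\,{\it (iii)} to the vertical ones.
\end{proof}

\section{Applications}

\subsection{Bounded perturbations}

\begin{theorem}\label{bdd}
Let $A_\cD$ be a self-adjoint extension, bounded from below, of a closed densely defined symmetric operator $A$. Let $V_t$, $t\in[\tau,1]$, be a continuous path of bounded self-adjoint operators with bounded variation. Assume that every $A_\cD+V_t$ has essential spectrum in $[0,\infty)$, and that the Morse indices at $t=\tau$ and $t=1$ are finite. Then \eqref{new} holds for almost every $\lambda<0$ close to zero.
\end{theorem}

\begin{proof}
The constant path $\gamma(\cD)$ is a Fredholm boundary condition at every level $\lambda<0$. By \eqref{sfmor}, the left-hand side of \eqref{mainf} equals $\Mor(A_\cD+V_\tau-\lambda)-\Mor(A_\cD+V_1-\lambda)$. For $\lambda<0$ close to zero, this is the left-hand side of \eqref{new}.
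\end{proof}

If the essential spectra are positive, one may take $\lambda=0$ in each of the cases {\it (ii)--(iv)} of Theorem \ref{fixed}, with the correction stated there. Case {\it (ii)} contains \eqref{LSS}.

\subsection{Elliptic systems with measurable coefficients}\label{ell}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and let $\gamma_D$ be the trace map from $H^1=H^1(\Omega;\C^m)$ onto $H^{1/2}=H^{1/2}(\partial\Omega;\C^m)$. Consider $L_t=-\dv\mathsf a_t\nabla+V_t$, with the form
\[
\mathfrak l_t(u,v)=\int_\Omega\big((\mathsf a_t\nabla u,\nabla v)+(V_tu,v)\big)\,dx .
\]
Here $\mathsf a_t$ and $V_t$ are bounded measurable Hermitian matrices of sizes $mn$ and $m$, and $\mathsf a_t\ge c>0$.

A closed subspace $Y\subset H^{1/2}$ defines a self-adjoint realization $L_t^Y$ in $L^2$, with form domain $\gamma_D^{-1}Y$. This includes the Dirichlet, Neumann and $\vec\theta$-periodic problems. Let $Y^0\subset H^{-1/2}$ be the annihilator of $Y$. Equip $\fB=H^{1/2}\times H^{-1/2}$ with the form
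\[
\omega\big((f,g),(f',g')\big)=\overline{\langle g',f\rangle}-\langle g,f'\rangle .
\]
Let $\Upsilon_t(\lambda)\subset\fB$ be the set of Cauchy data (trace and conormal derivative) of the $H^1$ solutions of $L_tu=\lambda u$. Let $d_t(\lambda)$ be the dimension of the space of solutions with zero Cauchy data.

\begin{theorem}\label{elliptic}
Let $t\mapsto(\mathsf a_t,V_t)\in L^\infty$ be continuous and of bounded variation on $[a,b]$. For almost every $\lambda\in\R$ the path $\Upsilon_t(\lambda)$ is continuous, and $d_t(\lambda)=0$ for all but finitely many $t$. Moreover, there are signs $\epsilon_t$ such that, for every $Y$,
\[
\Mor(L_a^Y-\lambda)-\Mor(L_b^Y-\lambda)=\Mas\big(\Upsilon(\lambda),Y\times Y^0\big)+\sum_{a<t<b}\epsilon_t\,d_t(\lambda).
\]
\end{theorem}

\begin{proof}
Take $\cH=H^1$, $\cW=H^1\oplus H^{-1/2}$, $E(u,g)=u$ and $\gamma(u,g)=(\gamma_Du,g)$. Define $T_t$ and $K$ by
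\[
(T_t(u,g),v)_{H^1}=\mathfrak l_t(u,v)-\langle g,\gamma_Dv\rangle,\qquad(Ku,v)_{H^1}=(u,v)_{L^2}.
\]
Identity \eqref{green} is immediate. The relation $A_t$ is the restriction to $H_0^1$ of the bounded operator $B_t$ representing $\mathfrak l_t$. So $A_t^*=\{(u,f):f-B_tu\perp H_0^1\}$. Since $\gamma_D^*$ is an isomorphism of $H^{-1/2}$ onto $(H_0^1)^\perp$, Hypothesis \ref{hyp} holds. The kernel of $T_{t,\lambda}$ consists of the weak solutions, each paired with its conormal derivative.

For $\cX=Y\times Y^0$, the operator part of $H_t^\cX-\lambda K$ represents the form $\mathfrak l_t-\lambda(\cdot,\cdot)_{L^2}$ on $\gamma_D^{-1}Y$. It is the sum of a uniformly positive operator and a compact one, and its Morse index is $\Mor(L_t^Y-\lambda)$. Thus every level is admissible, and Theorem \ref{main} together with \eqref{sfmor} gives the result.
\end{proof}

The last sum cannot be dropped. For $n\ge3$, Filonov \cite{Fi} constructed a scalar operator $L$ of this type with H\"older coefficients and a compactly supported eigenfunction. For the path $L+t$, the sum is then nonzero on a whole interval of levels.

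\subsection{Operators with $\vec\theta$-periodic boundary conditions}
Let $Q$ be a period cell and $\vec\theta\in[0,1)^n$. Denote by $-\Delta_{\vec\theta,t}$ the Laplacian on $tQ$ with $\vec\theta$-periodic boundary conditions. For $\vec\theta\ne0$, the formula
\begin{equation}\label{cell}
\Mor(-\Delta_{\vec\theta,1}+V)=\sum_{0<t<1}\dim\ker(-\Delta_{\vec\theta,t}+V|_{tQ})
\end{equation}
is proved in \cite[Section 3.1]{LSS} for $V\in C^1$ when $\partial_t(t^2V(tx))<0$, and also when $n=1$ and $V<0$. The second result has no analogue in higher dimensions.

\begin{proposition}\label{counter}
Let $n\ge2$, $Q=[0,1]^n$ and $\vec\theta\ne0$. There is a smooth periodic scalar potential $V<0$ for which the right-hand side of \eqref{cell} exceeds the left-hand side by at least two.
\end{proposition}

\begin{proof}
Write $\vec\theta=(\theta_1,\theta')$ and let $V$ depend only on $x_1$. Then $-\Delta_{\vec\theta,t}+V$ is the direct sum over $k\in\Z^{n-1}$ of the operators $h_t+c_kt^{-2}$. Here $c_k=4\pi^2|k+\theta'|^2$, and $h_t=-d^2/dx^2+V$ on $(0,t)$ with $\theta_1$-periodic conditions.

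The ordered eigenvalues of each summand are continuous in $t$. They are positive for small $t$, because $\vec\theta\ne0$. So each one that is negative at $t=1$ contributes at least one to the sum in \eqref{cell}. It therefore suffices to find a summand whose lowest eigenvalue is negative at $t=3/4$ and positive at $t=1$, since that eigenvalue vanishes at least twice.

Let $\rho_\eta\ge0$ be smooth, of integral one, and supported in $(0,\eta)$. Take the periodic extension of
\[
V(x)=-\eta-g\rho_\eta(x)-g\rho_\eta(3/4-x),\qquad 0\le x\le1.
\]
As $\eta\to0$, the forms of $h_{3/4}$ and $h_1$ converge in norm on $H^1$ to
\[
\int_0^t|f'|^2dx-g|f(0)|^2-g|f(3/4)|^2,\qquad t=3/4,\ 1.
\]
Let $g\to\infty$. For $t=3/4$ we have $|f(3/4)|=|f(0)|$, so the two wells merge into one of strength $2g$. A cut-off of $e^{-g|x|}$ centered at this well shows that the lowest eigenvalue is at most $-g^2(1+o(1))$.

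For $t=1$, impose Neumann conditions at distance $1/8$ on both sides of each well. The lowest eigenvalue is then seen to be at least $-\sigma^2$, where $\sigma\tanh(\sigma/8)=g/2$. Thus it is at least $-g^2(1/4+o(1))$.

Choose $|k|$ large and $g^2=3c_k$, and then choose $\eta$ small. Since $16/9<3$ and $3/4<1$, the summand with this $k$ has the required signs.
\end{proof}

To obtain an unsigned count for every potential, we keep the periodic conditions on $\partial Q$ and transport them to $\partial(tQ)$ by a fixed positive operator. This device is a multidimensional form of the renormalized oscillation theory of Gesztesy, Simon and Teschl \cite{GST}; see \cite{GZ,HS} for systems of ordinary differential equations. The idea of discounting solutions that persist as the domain grows goes back to Hestenes \cite{He}.

Let $Q$ now be the open cell centered at the origin, with $n\ge1$. Let $L=-\dv\mathsf a\nabla+V$ have bounded measurable coefficients as in Section \ref{ell}. Let $L_{\vec\theta}$ be its realization whose form domain is the space $H^1_{\vec\theta}$ of $\vec\theta$-periodic functions in $H^1(Q;\C^m)$. Fix $\kappa>\|V\|_\infty$. For $0<t<1$ define two spaces of Cauchy data on $\partial(tQ)$, taken with the same normal:
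\begin{itemize}
\item $\Upsilon_t$ comes from the $H^1$ solutions of $Lu=0$ in $tQ$;
\item $\cG_t$ comes from the $H^1$ solutions of $-\dv\mathsf a\nabla v+\kappa v=0$ in $Q\setminus t\overline Q$ that satisfy the $\vec\theta$-periodic conditions on $\partial Q$ in the weak sense.
\end{itemize}
The plane $\cG_t$ depends on $V$ only through the choice of $\kappa$.

\begin{theorem}\label{periodic}
For every $\vec\theta\in[0,1)^n$, including $\vec\theta=0$,
\[
\Mor(L_{\vec\theta})=\sum_{0<t<1}\dim(\Upsilon_t\cap\cG_t).
\]
\end{theorem}

\begin{proof}
For $0\le t\le1$ consider on $H^1_{\vec\theta}$ the form
\[
\fm_t(u,v)=\int_Q(\mathsf a\nabla u,\nabla v)\,dx+\int_{tQ}(Vu,v)\,dx+\kappa\int_{Q\setminus tQ}(u,v)\,dx .
\]
It is represented by the sum of a uniformly positive operator and a compact one. It is non-increasing in $t$, and it is norm continuous because $H^1\subset L^q$ for some $q>2$. The form $\fm_0$ is positive definite, and $\fm_1$ is the form of $L_{\vec\theta}$. Hence $M(t)=\Mor(\fm_t)$ is non-decreasing, left-continuous and zero near $t=0$. It remains to show that
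\[
M(t+)-M(t)=\dim(\Upsilon_t\cap\cG_t),\qquad 0<t<1.
\]

The kernel $Z_t$ of $\fm_t$ consists of the functions that solve the two equations on the two sides of $\partial(tQ)$ with matching Cauchy data. So taking Cauchy data maps $Z_t$ onto $\Upsilon_t\cap\cG_t$. Let $Z_t^0$ be the kernel of this map.

Suppose that $u\in Z_t$ has zero trace on $\partial(tQ)$. Testing with $u\,1_{Q\setminus tQ}\in H^1_{\vec\theta}$ shows that $u=0$ outside $tQ$, and so its conormal derivative vanishes as well. Thus $Z_t^0$ consists exactly of the $u\in Z_t$ with zero trace, and $Z_t^0\subset Z_s$ for all $s>t$.

For $s>t$ close to $t$, upper semicontinuity gives $M(s)+\dim Z_s\le M(t)+\dim Z_t$. Hence
\[
M(s)\le M(t)+\dim Z_t-\dim Z_t^0 .
\]
Conversely, let $F$ be the sum of $Z_t$ and a maximal negative subspace of $\fm_t$. For $u\in F$ and $s>t$,
\[
\fm_s(u,u)=\fm_t(u,u)-\int_{sQ\setminus tQ}((\kappa-V)u,u)\,dx\le0 .
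\]
Equality forces $u\in Z_t$ and $u=0$ on $sQ\setminus tQ$, and therefore $u\in Z_t^0$. So $\fm_s$ is negative definite on a complement of $Z_t^0$ in $F$. This gives the opposite inequality, and we conclude that
\[
M(t+)-M(t)=\dim Z_t-\dim Z_t^0=\dim(\Upsilon_t\cap\cG_t).\qedhere
\]
\end{proof}

\begin{thebibliography}{BCLS}

\bibitem[BHS]{BHS} J. Behrndt, S. Hassi and H. de Snoo, \emph{Boundary Value Problems, Weyl Functions, and Differential Operators}, Birkh\"auser, 2020.

\bibitem[BCLS]{BCLS} G. Berkolaiko, G. Cox, Y. Latushkin and S. Sukhtaiev, \emph{The Duistermaat index and eigenvalue interlacing for self-adjoint extensions of a symmetric operator}, arXiv:2311.06701.

\bibitem[BF]{BF} B. Booss-Bavnbek and K. Furutani, \emph{The Maslov index: a functional analytical definition and the spectral flow formula}, Tokyo J. Math. 21 (1998), 1--34.

\bibitem[BLP]{BLP} B. Booss-Bavnbek, M. Lesch and J. Phillips, \emph{Unbounded Fredholm operators and spectral flow}, Canad. J. Math. 57 (2005), 225--250.

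\bibitem[BLZ]{BLZ} B. Booss-Bavnbek, M. Lesch and C. Zhu, \emph{The Calder\'on projection: new definition and applications}, J. Geom. Phys. 59 (2009), 784--826.

\bibitem[BZ05]{BZ05} B. Booss-Bavnbek and C. Zhu, \emph{General spectral flow formula for fixed maximal domain}, arXiv:math/0504125.

\bibitem[BZ13]{BZ13} B. Booss-Bavnbek and C. Zhu, \emph{The Maslov index in weak symplectic functional analysis}, Ann. Global Anal. Geom. 44 (2013), 283--318.

\bibitem[BZ18]{BZ18} B. Booss-Bavnbek and C. Zhu, \emph{The Maslov index in symplectic Banach spaces}, Mem. Amer. Math. Soc. 252 (2018); arXiv:1406.0569.

\bibitem[CJLS]{CJLS} G. Cox, C. Jones, Y. Latushkin and A. Sukhtayev, \emph{The Morse and Maslov indices for multidimensional Schr\"odinger operators with matrix-valued potentials}, Trans. Amer. Math. Soc. 368 (2016), 8145--8207.

\bibitem[DJ]{DJ} J. Deng and C. Jones, \emph{Multi-dimensional Morse index theorems and a symplectic view of elliptic boundary value problems}, Trans. Amer. Math. Soc. 363 (2011), 1487--1508.

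\bibitem[Fi]{Fi} N. Filonov, \emph{Second-order elliptic equation of divergence form having a compactly supported solution}, J. Math. Sci. 106 (2001), 3078--3086.

\bibitem[Fu]{Fu} K. Furutani, \emph{Fredholm--Lagrangian--Grassmannian and the Maslov index}, J. Geom. Phys. 51 (2004), 269--331.

\bibitem[GST]{GST} F. Gesztesy, B. Simon and G. Teschl, \emph{Zeros of the Wronskian and renormalized oscillation theory}, Amer. J. Math. 118 (1996), 571--594.

\bibitem[GZ]{GZ} F. Gesztesy and M. Zinchenko, \emph{Renormalized oscillation theory for Hamiltonian systems}, arXiv:1608.02116.

\bibitem[He]{He} M. R. Hestenes, \emph{Applications of the theory of quadratic forms in Hilbert space to the calculus of variations}, Pacific J. Math. 1 (1951), 525--581.

\bibitem[HS]{HS} P. Howard and A. Sukhtayev, \emph{Renormalized oscillation theory for linear Hamiltonian systems on $[0,1]$ via the Maslov index}, arXiv:1808.08264.

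\bibitem[HPW]{HPW} X. Hu, A. Portaluri and L. Wu, \emph{Graph continuity and spectral flow for singular Sturm--Liouville families with varying domains}, arXiv:2611.39470.

\bibitem[Ka]{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1980.

\bibitem[KL]{KL} P. Kirk and M. Lesch, \emph{The $\eta$-invariant, Maslov index, and spectral flow for Dirac-type operators on manifolds with boundary}, Forum Math. 16 (2004), 553--629.

\bibitem[LS]{LS} Y. Latushkin and S. Sukhtaiev, \emph{The Maslov index and the spectra of second order elliptic operators}, Adv. Math. 329 (2018), 422--486.

\bibitem[LSS]{LSS} Y. Latushkin, A. Sukhtayev and S. Sukhtaiev, \emph{The Morse and Maslov indices for Schr\"odinger operators}, arXiv:1411.1656.

\bibitem[RS]{RS} J. Robbin and D. Salamon, \emph{The spectral flow and the Maslov index}, Bull. London Math. Soc. 27 (1995), 1--33.

\bibitem[Sm]{Sm} S. Smale, \emph{On the Morse index theorem}, J. Math. Mech. 14 (1965), 1049--1055.

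\end{thebibliography}

\end{document}
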